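# Eddy viscosity of steady planar flows: realization of arbitrary symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Navier–Stokes equation linearized about a steady, periodic, parity-invariant flow. If the flow is stable on its period cell, a long wave with wave vector $\xi$ evolves at the rate
$$\sigma(\xi)=-Q(\xi)/|\xi|^2+O(|\xi|^4),$$
where the quartic form $Q$ is the symbol of the eddy viscosity. We prove that every real quartic form is such a symbol. The flow can be chosen to damp all Bloch waves outside an arbitrarily small neighbourhood of $\xi=0$. We also prove that every form $\nu_E|\xi|^4$, $\nu_E\in\mathbb R$, is the symbol of a cell-stable flow with six-fold rotational symmetry. In particular, steady flows with negative isotropic eddy viscosity exist. The proofs use no computer assistance.

## Introduction

### 0.1. Problem setup. Main results

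In terms of the stream function, the forced Navier–Stokes equation in the plane reads
$$\partial_t\Delta\Phi+\{\Phi,\Delta\Phi\}=\nu\Delta^2\Phi+\mathsf f,\qquad \{u,v\}=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v,\quad \nu>0.$$
We identify $\mathbb R^2$ with $\mathbb C$ and put $\omega=e^{i\pi/3}$, $\Gamma=\mathbb Z+\omega\mathbb Z$. By a *flow* we mean a real even trigonometric polynomial $\Psi=\sum_{q\in\Gamma}\Psi_qe^{iq\cdot x}$. It is a steady solution for the force $\mathsf f=\{\Psi,\Delta\Psi\}-\nu\Delta^2\Psi$. The flow is *hexagonal* if $\Psi(\omega x)=\Psi(x)$.

A number $\sigma$ is an eigenvalue with quasimomentum $\xi\in\mathbb R^2$ if the equation
$$\sigma\Delta\psi+\{\Psi,\Delta\psi\}+\{\psi,\Delta\Psi\}=\nu\Delta^2\psi \tag{0.1}$$
has a smooth non-constant solution $\psi=\sum_{k\in\Gamma}\psi_ke^{i(k+\xi)\cdot x}$. For $r>0$, we call the flow *$r$-stable* if $\operatorname{Re}\sigma<0$ for all eigenvalues with $\xi=0$ and for all eigenvalues with $\operatorname{dist}(\xi,\Gamma)\ge r$. For $r=1$ the second requirement is void, and we say that the flow is *cell-stable*.

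For a cell-stable flow and small $\xi\ne0$ there is exactly one eigenvalue near zero, and
$$\sigma(\xi)=-\frac{Q(\xi)}{|\xi|^2}+O(|\xi|^4) \tag{0.2}$$
with a real quartic form $Q$; see Proposition 1.1. We call $Q$ the *eddy viscosity symbol*. For a fluid at rest, $Q=\nu|\xi|^4$. We determine which symbols occur. Fix $\nu>0$.

* For every real quartic form $Q$ and every $r>0$ there is an $r$-stable flow with symbol $Q$ (Theorem 6.1).
* For every $\nu_E\in\mathbb R$ there is a cell-stable hexagonal flow with symbol $\nu_E|\xi|^4$ (Theorem 6.2).

For $\nu_E<0$ such a flow amplifies long waves of all directions, at the same rate to leading order.

### 0.2. Eddy viscosity of periodic flows

Negative eddy viscosity was predicted for isotropic two-dimensional turbulence by Kraichnan [10], by means of a statistical closure. The basic deterministic example is the Kolmogorov flow, whose instability was proved by Meshalkin and Sinai [12]. The long-wave asymptotics for general periodic shear flows was recently justified by Colombo, Dolce, Montalto and Ventura [3]. Dubrulle and Frisch [4] developed a multiscale formalism for arbitrary parity-invariant flows. Cellular flows were studied by Novikov and Papanicolaou [13], and sharp asymptotics of their eddy viscosity at large Reynolds number were obtained in [2]. For shear and cellular flows the instability is anisotropic.

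The isotropic case is more delicate. Sivashinsky and Yakhot [15] found a positive eddy viscosity for the simplest hexagonal flow. Sivashinsky and Frenkel [14] obtained a negative one, by asymptotic methods, for time-dependent flows. The work closest to ours is that of Vergassola, Gama and Frisch [16], [7]. They discovered a steady "decorated hexagonal flow" with negative isotropic eddy viscosity, and observed the effect in about a third of a random sample of hexagonal flows. Their evidence comes from numerical solution of the cell problems and from Padé approximation; see also [6]. To our knowledge, neither a proof controlling all errors nor a description of the attainable symbols has been given.

### 0.3. Method

We treat the symbol as a threshold characteristic of a Bloch operator family, as in the spectral approach to homogenization [1].

First we enlarge the class of operators. We allow an anisotropic viscosity, and a stress proportional to the velocity with an arbitrary periodic coefficient. Such a stress is known as the anisotropic kinetic alpha effect [5]. We show that the stability and the symbol of any operator of the enlarged class are reproduced, up to an arbitrarily small error in the symbol, by a true flow with several separated scales.

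Then we construct two explicit families in the enlarged class. That a fluctuating alpha coefficient can produce negative diffusion is an idea of Kraichnan [11] in dynamo theory. Finally, a topological argument removes the approximation error.

### 0.4. Plan of the paper

Section 1 introduces the enlarged class and its threshold characteristics. Sections 2 and 3 contain the two approximation results. The hexagonal family is studied in Section 4 and the anisotropic family in Section 5. The main theorems are proved in Section 6.

### 0.5. Notation

We write $k\cdot l=\operatorname{Re}(\bar kl)$, $k\times l=\operatorname{Im}(\bar kl)$, $\langle k\rangle=(1+|k|^2)^{1/2}$, and
$$J(k)=k_1^2-k_2^2,\qquad K(k)=k_1k_2,\qquad \Gamma'=\Gamma\setminus\{0\},\qquad S_m=\{k\in\Gamma:|k|^2=m\}.$$
The space $\mathcal H^s$ consists of the sequences on $\Gamma$ with $\|\psi\|_s^2=\sum\langle k\rangle^{2s}|\psi_k|^2<\infty$. The projection onto the coordinate $k=0$ is $P$. We abbreviate $\tilde k=k+\xi$. Expressions such as $|k|^4$ or $\operatorname{Im}(\bar k^2ql)$ are real polynomials in Cartesian coordinates, and they are extended as polynomials when $\xi\in\mathbb C^2$. Until Section 6 we take $\nu=1$.

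## 1. The operator family and its threshold characteristics

### 1.1. Media

Let $\mathcal A$ be the space of polynomials
$$a(k,l)=\operatorname{Im}\big(\bar k^2(\alpha l+\beta\bar l)\big),\qquad \alpha,\beta\in\mathbb C. \tag{1.1}$$
Equivalently, $\mathcal A$ is the real span of the products of $J(k)$ or $K(k)$ with $l_1$ or $l_2$. A *field* is a finitely supported map $\Gamma\ni q\mapsto a_q\in\mathcal A$ such that $a_{-q}=-a_q$. A *medium* is a pair $(M,a)$, where $M$ is a positive definite quartic form and $a$ is a field. It defines operators $L(\xi,\sigma):\mathcal H^2\to\mathcal H^{-2}$ with entries
$$L(\xi,\sigma)_{kl}=\big(\sigma|\tilde k|^2+M(\tilde k)\big)\delta_{kl}+a_{k-l}(\tilde k,\tilde l).$$
Let $L'$ be the block of $L$ indexed by $\Gamma'$. Both operators are Fredholm of index zero, since all terms except $M$ have order at most three.

For $k=q+l$ we have
$$\operatorname{Im}(\bar k^2ql)=(|q|^2-|l|^2)(q\times l). \tag{1.2}$$
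Hence, in Fourier variables, (0.1) is the equation $L(\xi,\sigma)\psi=0$ for the medium
$$M=|k|^4,\qquad a_q(k,l)=\Psi_q\operatorname{Im}(\bar k^2ql). \tag{1.3}$$

Put $\Xi_r=\{\xi\in\mathbb R^2:|\xi|\le1,\ \operatorname{dist}(\xi,\Gamma)\ge r\}$. We fix $r$ and call a medium *stable* if $L'(0,\sigma)$ and $L(\xi,\sigma)$, $\xi\in\Xi_r$, are injective for $\operatorname{Re}\sigma\ge0$. For (1.3) this is $r$-stability of the flow. A medium is *hexagonal* if $M$ is a multiple of $|k|^4$ and $a_{\omega q}(\omega k,\omega l)=a_q(k,l)$.

### 1.2. The symbol

Let the medium be stable. For $(\xi,\sigma)$ near zero, the Schur complement of $L'$ is
$$S(\xi,\sigma)=\sigma|\xi|^2+M(\xi)-\mathbf c(\xi)^TL'(\xi,\sigma)^{-1}\mathbf d(\xi),$$
where $\mathbf c_k=a_{-k}(\xi,k+\xi)$ and $\mathbf d_k=a_k(k+\xi,\xi)$, $k\in\Gamma'$. Denote the homogeneous parts of degree $j$ in $\xi$ by $\mathbf c^{(j)}$, $\mathbf d^{(j)}$. Thus
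$$\mathbf c^{(2)}_k=a_{-k}(\xi,k),\qquad \mathbf c^{(3)}_k=a_{-k}(\xi,\xi),\qquad \mathbf d^{(1)}_k=a_k(k,\xi).$$
Let $G=L'(0,0)^{-1}$, and let $L_1$ be the part of $L'(\xi,0)$ linear in $\xi$. The *symbol* of the medium is the real quartic form
$$Q=M-\mathbf c^{(3)T}G\,\mathbf d^{(1)}-\mathbf c^{(2)T}G\big(\mathbf d^{(2)}-L_1G\,\mathbf d^{(1)}\big). \tag{1.4}$$

**Proposition 1.1.** *For a stable medium,*
$$S(\xi,\sigma)=\sigma|\xi|^2+Q(\xi)+O\big(|\xi|^4(|\sigma|+|\xi|^2)\big). \tag{1.5}$$
*There is $\gamma>0$ such that, for small real $\xi\neq0$, the operator $L(\xi,\sigma)$ has a non-trivial kernel for exactly one $\sigma$ with $|\sigma|<\gamma$. This value is real and satisfies (0.2).*

*Proof.* The function $S-\sigma|\xi|^2$ is holomorphic near zero and is $O(|\xi|^3)$. It is even in $\xi$, because $L(-\xi,\sigma)_{-k,-l}=L(\xi,\sigma)_{kl}$. At $\sigma=0$ its quartic part is (1.4). This proves (1.5). Now apply Rouché's theorem to $S/|\xi|^2$. The unique root is real since $S$ is real for real arguments. ∎

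The symbol of a hexagonal medium is invariant under rotation by $\pi/3$, so it is a multiple of $|\xi|^4$. For $c>0$, the medium $(cM,ca)$ is stable together with $(M,a)$ and has symbol $cQ$.

### 1.3. Approximation of families

A *family* of media has a fixed $M$ and a field that depends continuously on a parameter $t$ in a compact set, with support in a fixed finite set. The symbol of a stable family is continuous in $t$. We say that a sequence of families *approximates* a stable family if its members are eventually stable for all $t$, and their symbols converge to the symbol of that family uniformly in $t$.

It is convenient to work with $T=L(\xi,\sigma)+\theta P$ on the following three sets:
$$Z_1:\ \xi=0,\ \operatorname{Re}\sigma\ge0,\ \theta=1;\qquad Z_2:\ \xi\in\Xi_r,\ \operatorname{Re}\sigma\ge0,\ \theta=0;$$
$$Z_3:\ \xi\in\mathbb C^2,\ \|\xi\|\le\rho,\ \sigma=0,\ \theta=1.$$
The row and the column of $L(0,\sigma)$ with index $0$ vanish. So stability means that $T$ is injective on $Z_1\cup Z_2$. In that case $T$ is invertible on $Z_3$ for small $\rho$.

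**Lemma 1.2.** *Let $T$ correspond to a stable family and $T_n$ to a sequence of families. Suppose that, for large $n$ and all $t$, the operator $T_n$ is injective on $Z_1\cup Z_2\cup Z_3$, with $\rho>0$ independent of $n$. Suppose also that $(T_n^{-1})_{00}\to(T^{-1})_{00}$ uniformly on $Z_3$ and in $t$. Then the sequence approximates the family.*

*Proof.* On $Z_3$ these entries are holomorphic in $\xi$. For any stable medium, near $\xi=0$ we have $(T^{-1})_{00}=(1+S(\xi,0))^{-1}=1-Q(\xi)+O(\|\xi\|^6)$. Apply Cauchy's estimates. ∎

**Lemma 1.3.** *Let $(\xi,\sigma)$ belong to $Z_1$ or $Z_2$, and let $\psi\ne0$, with $\psi_0=0$ in the first case. Suppose that $\sigma\sum|\tilde k|^2|\psi_k|^2+b=0$, where*
$$|b|\le C\|\psi\|_2^2,\qquad \operatorname{Re}b\ge c\|\psi\|_2^2-C\|\psi\|_1\|\psi\|_2,\qquad c>0.$$
*Then $|\sigma|$ is bounded by a constant depending only on $c$, $C$, $r$.*

*Proof.* Taking the real part gives $\|\psi\|_2\le Cc^{-1}\|\psi\|_1$. Hence $|b|\le C^3c^{-2}\|\psi\|_1^2$, while $\sum|\tilde k|^2|\psi_k|^2\ge c_r\|\psi\|_1^2$. ∎

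## 2. Approximation of fields by flows

### 2.1. Rapid oscillations of small amplitude

Fix $j\in\{2,3\}$ and a finite set $\mathcal P=-\mathcal P\subset\Gamma'$. Let $b_{p,m}\in\mathcal A$, $p\in\mathcal P$, $m\in\Gamma$, be finitely supported, with $b_{-p,-m}=-b_{p,m}$. Let $b^{(n)}_{p,m}=b_{p,m}+O(1/n)$ have the same support and symmetry. All coefficients may depend continuously on $t$, with uniform bounds. For large integers $n$ define the field $v^{(n)}$ by
$$v^{(n)}_{np+m}=n\delta\,b^{(n)}_{p,m},\qquad\delta=n^{-1/j}.$$
We also introduce the fields
$$A^{(2)}_q(k,l)=-\sum_{p}\ \sum_{m+m'=q}\frac{b_{-p,m'}(k,p)\,b_{p,m}(p,l)}{|p|^4}, \tag{2.1}$$
$$A^{(3)}_q(k,l)=\sum_{\substack{p_1+p_2+p_3=0\\ m_1+m_2+m_3=q}}\frac{b_{p_3,m_3}(k,-p_3)\,b_{p_2,m_2}(-p_3,p_1)\,b_{p_1,m_1}(p_1,l)}{|p_3|^4|p_1|^4}. \tag{2.2}$$

**Lemma 2.1.** *If $j=3$, assume that the inner sum in (2.1) is odd in $p$. Suppose that the family $(|k|^4,a+A^{(j)})$ is stable. Then it is approximated by $(|k|^4,a+v^{(n)})$.*

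*Proof.* All estimates are uniform in $t$ and on $Z_1\cup Z_2\cup Z_3$, with $\rho$ small. Unlabelled operator norms are taken from $\mathcal H^2$ to $\mathcal H^{-2}$.

*Step 1: elimination of high frequencies.* Write $T_n=D+B+V$. Here $D$ is diagonal, $B$ is generated by $a$, and $V$ by $v^{(n)}$. Let $\Pi$ be the projection onto $|k|\le n/4$. For large $n$ we have $\Pi V\Pi=0$. Elements of $\mathcal A$ are quadratic in $k$ and linear in $l$, so
$$\|V\psi\|_{-2}\le Cn\delta\|\psi\|_1,\qquad\|V\Pi^\perp\|\le C\delta,\qquad\|B\Pi^\perp\|+\|\Pi^\perp B\|\le C/n .$$
The operator $E=\Pi^\perp D^{-1}$ is uniformly bounded from $\mathcal H^{-2}$ to $\mathcal H^2$. Therefore the block $\Pi^\perp T_n\Pi^\perp$ is invertible, and its Schur complement is
$$\Sigma_n=\Pi(D+B)\Pi+\sum_{\mu\ge2}(-1)^{\mu-1}\,\Pi(V+B)\big[E(V+B)\big]^{\mu-1}\Pi .$$
Expand the products. The rightmost factor contributes $O(n\delta)$ if it is $V$. Every other factor $V$ contributes $O(\delta)$, and every factor $B$ contributes $O(1/n)$. So the terms containing $B$ sum to $O(\delta)$. The remaining terms with $\mu>j$ sum to $O(n\delta^{j+1})=O(\delta)$.

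*Step 2: the terms with $\mu\le j$.* The $(k,l)$ entry of $\Pi V(EV)^{\mu-1}\Pi$ is a sum over paths from $l$ to $k$ with steps $np_h+m_h$. Since $|k|,|l|\le n/4$, we must have $\sum p_h=0$, and then $k-l=\sum m_h$ is bounded. As $\mu\le3$, the partial sums $s_h=p_1+\dots+p_h$, $h<\mu$, are non-zero. Thus all intermediate points automatically lie outside the disc of radius $n/4$.

Put $D_n(z)=|z|^2(|z|^2+\sigma/n^2)$. By homogeneity, a path contributes
$$n\delta^\mu\,\frac{b^{(n)}_{p_\mu,m_\mu}(\tilde k,z_{\mu-1})\cdots b^{(n)}_{p_1,m_1}(z_1,\tilde l)}{D_n(z_1)\cdots D_n(z_{\mu-1})},\qquad z_h=s_h+\frac{\tilde l+m_1+\dots+m_h}{n}.$$
On the segments from $s_h$ to $z_h$, the function $1/D_n$ and its gradient are bounded uniformly in $\sigma$, because $\operatorname{Re}\sigma\ge0$. Replacing $z_h$ by $s_h$ and $b^{(n)}$ by $b$ therefore changes the entry by $O(\delta^\mu\langle k\rangle^2\langle l\rangle^2)$. This changes the operator by $O(\delta^\mu)$.

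After the replacement, the term with $\mu=2<j$ vanishes, by the assumption and the evenness of $D_n$. For $\mu=j$ we have $n\delta^j=1$. Consequently,
$$\Sigma_n=\Pi(D+B+A_{n,\sigma})\Pi+O(\delta). \tag{2.3}$$
Here $A_{n,\sigma}$ is generated by the field $A^{(j)}$ with each denominator $|p|^4$ replaced by $D_n(p)$. It is uniformly bounded from $\mathcal H^1$ to $\mathcal H^{-2}$.

*Step 3: conclusion.* Suppose that $\Sigma_n\psi=0$, $\psi\ne0$, at a point of $Z_1\cup Z_2$. On $Z_1$ the row with index $0$ gives $\psi_0=0$. By (2.3) and Lemma 1.3, $|\sigma|\le C_0$ with $C_0$ independent of $n$. For $|\sigma|\le C_0$, (2.3) shows that $\Sigma_n+\Pi^\perp D\to T$ uniformly in norm, where $T$ corresponds to $(|k|^4,a+A^{(j)})$. By compactness, $T^{-1}$ is uniformly bounded for these parameters. Hence $\Sigma_n$ and $T_n$ are invertible for large $n$, and $(T_n^{-1})_{00}=(\Sigma_n^{-1})_{00}\to(T^{-1})_{00}$ uniformly on $Z_3$. Lemma 1.2 applies. ∎

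### 2.2. Realization of an arbitrary field

**Proposition 2.2.** *For every stable family $(|k|^4,a)$ and every $\varepsilon>0$ there is a stable family of flows whose symbols differ from the given ones by less than $\varepsilon$ for all $t$. If the given family is hexagonal, the flows can be chosen hexagonal.*

*Proof.* Write $a_q$ in the form (1.1), with coefficients $\alpha_q,\beta_q$ odd in $q$.

*Step 1: removal of $\beta$.* We apply Lemma 2.1 with $j=2$ and $\mathcal P=S_1\cup S_3$, taking the $\alpha$-part of $a$ as the non-oscillating field. Put $b^{(n)}=b$, where
$$b_{p,m}(k,l)=\operatorname{Im}(\bar k^2p\,\zeta_{p,m}\,l),\qquad \zeta_{p,0}=1,\quad \zeta_{p,m}=ix_{p,m}\ \ (m\ne0),\qquad x_{p,m}=\frac{\operatorname{Re}(\beta_m\bar p^3)}{6|p|^4}.$$
Then
$$A^{(2)}_q=\sum_p\sum_{m+m'=q}|p|^{-2}\operatorname{Im}(\bar k^2p^2\zeta_{-p,m'})\operatorname{Im}(\bar p\,l\,\zeta_{p,m}).$$
Since $x_{-p,m}=-x_{p,m}$, the terms in which $m,m'$ are both zero or both non-zero are odd in $p$ and cancel. The other terms give
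$$A^{(2)}_q=\sum_p|p|^{-2}x_{p,q}\operatorname{Im}(\bar k^2p^3\bar l)=\operatorname{Im}(\bar k^2\beta_q\bar l).$$
The last equality holds because $p^3/|p|^3=\pm1$ on $S_1$ and $p^3/|p|^3=\pm i$ on $S_3$. So the given family is approximated by families with $\beta=0$. We fix one of them with a small error and may now assume that $\beta=0$.

*Step 2: passage to flows.* Put $y_{p,m}=\delta_{m0}$ for $p\in S_1$ and $y_{p,m}=\frac29\,p\cdot\alpha_m$ for $p\in S_3$. Consider the flows
$$\Psi^{(n)}(x)=n^{-1/3}\sum_{p,m}y_{p,m}\,e^{i(np+m)\cdot x}.$$
By (1.3), their fields have the form $v^{(n)}$ with $j=3$ and $b_{p,m}=y_{p,m}\operatorname{Im}(\bar k^2pl)$. The inner sum in (2.1) is a multiple of
$$|p|^{-2}\operatorname{Im}(\bar k^2p^2)\,(p\times l)\sum_{m+m'=q}y_{-p,m'}y_{p,m},$$
which is odd in $p$. By (1.2), a summand of (2.2) equals the product of the three coefficients $y$ and
$$\frac{\operatorname{Im}(\bar k^2p_3^2)\,(|p_1|^2-|p_2|^2)\,(p_2\times p_1)\,(p_1\times l)}{|p_3|^4|p_1|^2}. \tag{2.4}$$
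This vanishes for equilateral triples. There are no triples with two members in $S_3$ and one in $S_1$, because $S_3\subset i\sqrt3\,\Gamma$. Every $p\in S_3$ belongs to exactly one triple whose other two members lie in $S_1$.

Rotate the coordinates so that this triple is $p=-\sqrt3$, $u=e^{i\pi/6}$, $\bar u$. The two orderings with $p_3=p$ contribute nothing to (2.4). The two with $p_3=u$ give $-\operatorname{Im}(\bar k^2u^2)\operatorname{Im}(u^2l)$; here we use $\bar u+p/3=\bar u^2/\sqrt3$. The two with $p_3=\bar u$ give $\operatorname{Im}(\bar k^2\bar u^2)\operatorname{Im}(\bar u^2l)$. The total is
$$\tfrac12\operatorname{Re}\big(\bar k^2l\,(u^4-\bar u^4)\big)=\tfrac12\operatorname{Im}(\bar k^2pl).$$
Since $\sum_{p\in S_3}(p\cdot\alpha)p=9\alpha$, we get $A^{(3)}_q=\operatorname{Im}(\bar k^2\alpha_ql)$. Lemma 2.1, with zero non-oscillating field, shows that the flows $\Psi^{(n)}$ approximate the family.

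In the hexagonal case $\alpha_{\omega q}=\omega\alpha_q$ and $\beta_{\omega q}=\omega^3\beta_q$. Then $x_{\omega p,\omega m}=x_{p,m}$ and $y_{\omega p,\omega m}=y_{p,m}$, so both steps preserve the symmetry. ∎

## 3. Enhancement of the viscosity

In this section we use a fourth-order analogue of the classical enhancement of diffusion by a skew-symmetric coefficient; see [9].

### 3.1. Skew-symmetric fields

For an even function $\tau:S_1\to\mathbb R$ put
$$h_q(k,l)=\tau_q\,(k\times q)(k\cdot q)(l\cdot q),\qquad h^{(n)}_{nq}=n\,h_q,\qquad q\in S_1 .$$
If $k-l=nq$, then
$$h^{(n)}_{nq}(k,l)=\tau_q\,(l\times k)(k\cdot q)(l\cdot q).$$
So the operator generated by $h^{(n)}$ is skew-symmetric for real $\xi$, and it is bounded from $\mathcal H^2$ to $\mathcal H^{-2}$ uniformly in $n$. In particular, $(M,h)$ is stable.

For this medium $\mathbf d^{(1)}=0$ and $\mathbf d^{(2)}_q=-\mathbf c^{(2)}_q=\tau_q(\xi\times q)(\xi\cdot q)$. By (1.4) and skew-symmetry, its symbol is
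$$M^+(\xi)=M(\xi)+\sum_{k\in\Gamma'}M(k)\,\big(G\mathbf d^{(2)}(\xi)\big)_k^2 .$$
We need two cases, both with $M=|k|^4$.

* If $\tau\equiv1$, the medium is hexagonal, and
$$M^+=\varkappa|\xi|^4\quad\text{with some }\varkappa>1. \tag{3.1}$$
* If $\tau_{\pm1}=\sqrt{N/2}$ and $\tau=0$ elsewhere, then $h$ annihilates the modes on the horizontal axis. Hence $G\mathbf d^{(2)}=\mathbf d^{(2)}$, and
$$M^+=M_N:=|\xi|^4+NK(\xi)^2. \tag{3.2}$$

### 3.2. The approximation result

**Lemma 3.1.** *A stable family $(M^+,a)$ is approximated by $(M,a+h^{(n)})$.*

*Proof.* Write $T_n=\Lambda_n+U$ and $T=\Lambda+U$, where $U$ consists of $\sigma|\tilde k|^2$ and the operator generated by $a$. Thus $\Lambda$ is diagonal, with entries $M^+(\tilde k)+\theta\delta_{k0}$. The operators $\Lambda_n$ are bounded and Lipschitz in $\xi$, uniformly in $n$. They are uniformly coercive in $\mathcal H^2$ on $Z_1\cup Z_2$, and hence also on $Z_3$ for small $\rho$. By Lemma 1.3 it suffices to consider bounded $\sigma$.

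The operator $\Lambda_n$ couples only indices that are congruent modulo $n\Gamma$. For fixed $k\ne l$ and large $n$, this gives $(\Lambda_n^{-1})_{kl}=0$. By homogeneity, the block of $\Lambda_n-\theta P$ on $k+n\Gamma$ is $n^4L(\tilde k/n,0)$, where $L$ corresponds to $(M,h)$. Applying (1.5) to that medium, we obtain
$$(\Lambda_n^{-1})_{kk}=\frac1{n^4S(\tilde k/n,0)+\theta\delta_{k0}}\longrightarrow\frac1{M^+(\tilde k)+\theta\delta_{k0}} .$$
So $\Lambda_n^{-1}\to\Lambda^{-1}$ weakly as operators from $\mathcal H^{-2}$ to $\mathcal H^2$. By compactness of the embeddings, the convergence holds in norm from $\mathcal H^{-3/2}$ to $\mathcal H^{3/2}$. It is uniform in $\xi$ by equicontinuity.

The operator $U$ is bounded from $\mathcal H^{3/2}$ to $\mathcal H^{-3/2}$. Hence $I+\Lambda_n^{-1}U\to I+\Lambda^{-1}U$ uniformly in the operator norm of $\mathcal H^{3/2}$. The limit is an injective compact perturbation of $I$, so it is invertible, uniformly on the compact set of parameters. Since $T_n=\Lambda_n(I+\Lambda_n^{-1}U)$, the assumptions of Lemma 1.2 follow. ∎

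## 4. A hexagonal medium with a negative symbol

In this section $r=1$, $M=|k|^4$, and the field is supported on $S_1$:
$$a_q(k,l)=\lambda\operatorname{Re}(\bar k^2q^2)\,(q\times l),\qquad q\in S_1,\qquad 0\le\lambda\le\tfrac43 . \tag{4.1}$$

### 4.1. Estimates of the quadratic form

**Lemma 4.1.** *For the media (4.1),*
$$\operatorname{Re}\big(L'(0,0)\psi,\psi\big)\ge c\sum_{k\in\Gamma'}|k|^4|\psi_k|^2$$
*with $c=0.03$. If $\psi$ vanishes on $S_1$, one may take $c=1/2$. In particular, the family (4.1) is stable.*

*Proof.* Call $k,l\in\Gamma'$ neighbours if $q=k-l\in S_1$. For neighbours, $\operatorname{Re}\big((\bar k^2-\bar l^2)q^2\big)=|k|^2-|l|^2$. So the symmetric part of $L'(0,0)$ has the off-diagonal entries $\frac\lambda2(k\times l)(|k|^2-|l|^2)$. With $u_k=|k|^2|\psi_k|$, the form is at least
$$\sum_ku_k^2-\sum_{\{k,l\}}2w(k,l)\,u_ku_l,\qquad w(k,l)=\tfrac23\,|k\times l|\,\big||k|^{-2}-|l|^{-2}\big|,$$
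where the second sum runs over unordered pairs of neighbours. The non-zero weights involving $S_1,S_3,S_4,S_7$ are as follows.

| Shells | 1, 3 | 3, 4 | 3, 7 | 4, 7 | 7, 9 | 7, 12 | 7, 13 |
|---|---|---|---|---|---|---|---|
| $w/\sqrt3$ | 2/9 | 1/18 | 4/63 | 1/14 | 2/63 | 5/126 | 2/91 |
| upper bound for $w$ | 0.385 | 0.097 | 0.110 | 0.124 | 0.055 | 0.069 | 0.039 |

Counting only non-zero weights, a point of $S_1$ has two neighbours in $S_3$. A point of $S_3$ has two in each of $S_1,S_4,S_7$. A point of $S_4$ has two in each of $S_3,S_7$. A point of $S_7$ has one in each of $S_3,S_4,S_9,S_{12},S_{13}$.

Let $W(k)$ be the sum of $w(k,l)$ over the neighbours $l\notin S_1$. The table gives $W<0.45$ on $S_3\cup S_4\cup S_7$. All further points have $R=|k|\ge3$. For neighbours,
$$|k\times l|\,\big||k|^2-|l|^2\big|=|\operatorname{Im}(\bar q^2kl)|\le|k||l|,$$
so $w\le2/(3|k||l|)$. By convexity in $k\cdot q$, we have $|k-q|^{-1}+|k+q|^{-1}\le(R-1)^{-1}+(R+1)^{-1}$. Hence $W(k)\le4/(R^2-1)\le1/2$. The inequality $2u_ku_l\le u_k^2+u_l^2$ now proves the assertion with $c=1/2$.

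In the general case use $2u_ku_l\le su_k^2+s^{-1}u_l^2$. Take $s=5/4$ if $k\in S_1$, $l\in S_3$; take $s=1/2$ if $k\in S_3$, $l\in S_4\cup S_7$; otherwise take $s=1$. The total coefficient of $u_k^2$ is at most $\frac54\cdot0.77$ on $S_1$ and at most $\frac45\cdot0.77+\frac12\cdot0.45$ on $S_3$. It is at most $0.9$ on $S_4\cup S_7$, and at most $1/2$ elsewhere. All these numbers are less than $0.97$. ∎

### 4.2. Estimate of the symbol

**Proposition 4.2.** *The symbol of (4.1) is $\eta(\lambda)|\xi|^4$, where $\eta(0)=1$ and $\eta(4/3)\le-5/79$.*

*Proof.* Only the last assertion needs proof, so let $\lambda=4/3$. Put $\varphi_k=k$ on $S_1$ and $\varphi_k=0$ elsewhere, and let $\psi=G\varphi$. By symmetry and uniqueness, $\psi_{\omega k}=\omega\psi_k$. Set $g=\psi_1$ and $y=\psi_{1+\omega}$.

We have $\mathbf c^{(2)}=0$. For $k\in S_1$, with $z=k\bar\xi$,
$$\mathbf c^{(3)}_k=\lambda\operatorname{Re}(z^2)\operatorname{Im}z,\qquad\mathbf d^{(1)}_k=-\lambda\operatorname{Im}z .$$
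Since $G$ is real, $(G\mathbf d^{(1)})_k=-\lambda\operatorname{Im}(gz)$. Summation over $S_1$ removes the angular harmonics of orders 2 and 4. Therefore (1.4) gives
$$\eta(4/3)=1-\tfrac32\lambda^2\operatorname{Re}g=1-\tfrac83\operatorname{Re}g . \tag{4.2}$$

In the row $k=1$ of $L'(0,0)$, the non-zero off-diagonal entries are $1/\sqrt3$ at $l=\bar\omega,\,1+\bar\omega$ and $-1/\sqrt3$ at $l=\omega,\,1+\omega$. As $1+\bar\omega=\bar\omega(1+\omega)$, this row reads
$$(1-i)g+\frac{\bar\omega-1}{\sqrt3}\,y=1. \tag{4.3}$$

Among the rows outside $S_1$, the values of $\psi$ on $S_1$ enter only those indexed by $S_3$. In the row $k=1+\omega$ they contribute $\sqrt3(\psi_\omega-\psi_1)$, which has modulus $\sqrt3|g|$. Apply Lemma 4.1 with $c=1/2$ to the restriction of $\psi$ to $\Gamma'\setminus S_1$. This yields
$$\tfrac12\cdot6\cdot9\,|y|^2\le6\sqrt3\,|g||y|,\qquad\text{that is,}\qquad|y|\le\tfrac{2\sqrt3}9|g| .$$
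By (4.3), $g\ne0$ and $|g^{-1}-(1-i)|\le2/9$. Inverting this disc, we find
$$\operatorname{Re}g\ge\frac{1-2/9}{2-(2/9)^2}=\frac{63}{158}.$$
It remains to substitute this bound into (4.2). ∎

## 5. Anisotropic media with prescribed symbols

### 5.1. Construction

We take $M=M_N$ from (3.2), with $N$ large. Put $e=1$ and $f=i\sqrt3$. The points of $\Gamma'$ on the coordinate axes are the multiples of $e$ and of $f$. We call them *axial*, and all other points *oblique*. At axial points $M_N=|k|^4$. At oblique points $|K(k)|\ge c|k|$, so the corresponding modes are strongly damped.

Let $\mathcal I=\{e,f\}$ be the set of *inputs* and $\mathcal O=\{2e,2f,3e,3f\}$ the set of *outputs*. The axial part of the field is
$$a_q(k,l)=N^{1/3}F_q(k)\,(q\times l),\qquad\pm q\in\mathcal I\cup\mathcal O, \tag{5.1}$$
where $F_q=K$ for $q=\pm2e,\pm2f$, and $F_q=J$ otherwise. It has no non-zero entries between two axial modes, since these would lie on the same axis as $q$.

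The oblique part depends on a real $4\times2$ matrix $\Theta=(\Theta_{op})$, $o\in\mathcal O$, $p\in\mathcal I$. For each pair $(o,p)$ fix a chain $p=s_0,s_1,\dots,s_d=o$ of axial points, with $d\in\{2,3\}$, in which consecutive points lie on different axes. The intermediate points of all chains are chosen distinct, of the form $me$ or $mf$ with $m\ge4$. For each link put
$$a_{\pm(s_h-s_{h-1})}(k,l)=\pm w_h\frac{J(k)\,(l\cdot s_{h-1})}{J(s_h)\,|s_{h-1}|^2}, \tag{5.2}$$
$$w_1=-\Theta_{op}\,|s_0|^4|s_1|^4N^{1/(3d)},\qquad w_h=-|s_h|^4N^{1/(3d)}\quad(h\ge2).$$
Different links have different frequencies, and all $w_h$ are $O(N^{1/6})$.

At $\xi=0$, the only entries of (5.2) between axial modes are those from $\pm s_{h-1}$ to $\pm s_h$, and they equal $w_h$. The reverse entries vanish because $s_h\cdot s_{h-1}=0$. Thus each chain transmits a perturbation in one direction only.

### 5.2. Stability and asymptotics of the symbol

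**Proposition 5.1.** *There exist a closed ball $\mathcal B$ centred at zero in the space of quartic forms and a continuous map $\mathcal B\ni t\mapsto\Theta(t)$ with the following property. For every $r>0$ and all sufficiently large $N$, the media of Subsection 5.1 with $\Theta=\Theta(t)$ are stable. Their symbols satisfy $N^{-1}Q_N(t)\to t$ uniformly on $\mathcal B$.*

*Proof.* Let $\Theta^0$ have the single non-zero entry $\Theta^0_{2e,f}=-1/(12\sqrt3)$. We consider $\Theta$ near $\Theta^0$. Unknowns are measured in $\ell^2$ with weight $M_N(\tilde k)$, and right-hand sides in $\ell^2$ with weight $M_N(\tilde k)^{-1}$. Write the operator as $D+V$ with $D$ diagonal. Then $\|D^{-1}\|\le1$ for real $\xi$ and $\operatorname{Re}\sigma\ge0$. The matrix $V$ has a fixed number of non-zero diagonals, so it can be estimated entrywise. All bounds below are uniform in $\sigma$ and $\Theta$.

*Step 1: stability for $\xi\in\Xi_r$.* If $q=k-l$ belongs to the support of $a$, then $|\tilde k|$ and $|\tilde l|$ are comparable. We claim that
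$$|a_q(\tilde k,\tilde l)|\le C_rN^{1/3}\,|\tilde l|^2\big(|K(\tilde k)|+|K(\tilde l)|\big). \tag{5.3}$$
For axial $q$ this follows from $|q\times\tilde l|=|K(\tilde k)-K(\tilde l)|$.

For oblique $q$ it suffices to show that $|K(\tilde l+q)|+|K(\tilde l)|\ge c_r|\tilde l|$. The left side vanishes only when $-\tilde l$ is a projection of $q$ onto an axis. For the link frequencies these projections belong to $\Gamma$, so the bound holds for bounded $\tilde l$ by compactness. For large $\tilde l$ with, say, $|\tilde l_1|\ge|\tilde l_2|$, the left side is at least $(|\tilde l_1|-|q_1|)|q_2|$. This proves (5.3).

By (5.3), $\|V\|\le C_rN^{-1/6}$. So $D+V$ is invertible for large $N$.

*Step 2: stability for $\xi=0$.* We work on $\Gamma'$ and label the axial and oblique blocks by 1 and 2. If $|k-l|\le C$ and at least one of $k,l$ is oblique, then $(M_N(k)M_N(l))^{1/2}\ge c\sqrt N|k|^3$. Hence, in the blocks $V_{12},V_{21},V_{22}$, the field (5.1) contributes $O(N^{-1/6})$ and the field (5.2) contributes $O(N^{-1/3})$.

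So $D_2+V_{22}$ is invertible. Its Schur complement is $D_1+V_{11}-W$, where
$$W=V_{12}(D_2+V_{22})^{-1}V_{21}=W_0+O(N^{-1/2}),\qquad W_0=O(N^{-1/3}).$$
Here $W_0$ is $V_{12}D_2^{-1}V_{21}$ computed with (5.1) alone. It does not depend on $\Theta$.

The matrix $V_{11}D_1^{-1}$ is nilpotent, and the finite Neumann series gives
$$R:=(D_1+V_{11})^{-1}=N^{1/3}\Theta_\sigma+O(N^{2/9}).$$
The first term comes from the complete chains. The only non-zero entries of $\Theta_\sigma$ are
$$(\Theta_\sigma)_{o,p}=(\Theta_\sigma)_{-o,-p}=\Theta_{op}\prod_{h=0}^d\frac{|s_h|^2}{\sigma+|s_h|^2},$$
and the product has modulus at most 1.

Let $Y$ be the finite block of $N^{1/3}W_0$ with rows in $\pm\mathcal I$ and columns in $\pm\mathcal O$. It is uniformly bounded. We claim that its columns $l=\pm2e$ vanish. Indeed, a path from $l$ must begin with a vertical step, since $q\times l=0$ for horizontal $q$. Its second step either returns to $l$, which is not in $\pm\mathcal I$, or has frequency $-l$. In the latter case the entry contains the factor $F_{-l}=K$ evaluated at an axial point, and so it is zero.

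Therefore $Y\Theta^0_\sigma=0$. Consequently $\|Y\Theta_\sigma\|\le1/2$ in a neighbourhood of $\Theta^0$ that does not depend on $N$.

We have $I-WR=I-N^{1/3}W_0\Theta_\sigma+O(N^{-1/9})$. The main part is block triangular, with bounded blocks and with diagonal blocks $I-Y\Theta_\sigma$ and $I$. Hence $I-WR$ has a uniformly bounded inverse for large $N$. This proves stability. It also gives, at $\sigma=0$,
$$G_{11}=R(I-WR)^{-1}=N^{1/3}\Theta_0(I-Y\Theta_0)^{-1}+O(N^{2/9}), \tag{5.4}$$
where the main term acts from $\pm\mathcal I$ to $\pm\mathcal O$. By the block inversion formulas, $G=O(N^{1/3})$, while its oblique rows $(G_{21},G_{22})$ are $O(N^{1/6})$.

*Step 3: the symbol.* The vectors $\mathbf c^{(j)},\mathbf d^{(j)}$ have axial parts of norm $O(N^{1/3})$ and oblique parts of norm $O(N^{-1/3})$. By (5.1), the axial part of $\mathbf c^{(2)}$ is zero. Also $L_1=O(N^{1/3})$, because $|\nabla M_N|\le CM_N$ on $\Gamma'$. So the last term of (1.4) is
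$$O\big(N^{-1/3}\cdot N^{1/6}\cdot N\big)=o(N).$$
In the middle term of (1.4), the oblique parts contribute $O(N^{1/3})$, and the remainder in (5.4) contributes $O(N^{8/9})$.

At $\sigma=0$, each entry of $Y$ is a fixed finite linear combination of the numbers $N/M_N(k)$ with oblique $k$. Thus $Y$ has a limit as $N\to\infty$. The limit commutes with the reflection $k\mapsto-k$; let $Y_\infty$ be the $2\times4$ matrix of its action on odd vectors. The vectors $\mathbf c^{(3)}$ and $\mathbf d^{(1)}$ are odd in $k$. We conclude that, uniformly for $\Theta$ near $\Theta^0$,
$$\frac{Q_N}N\to\mathcal Q(\Theta):=K(\xi)^2+2\sum_{o,p}F_o(\xi)(o\times\xi)\,\Theta'_{op}\,J(p)(p\times\xi),\qquad\Theta'=\Theta(I-Y_\infty\Theta)^{-1}.$$

The map $\Theta\mapsto\Theta'$ fixes $\Theta^0$ and is a local diffeomorphism there, with inverse $\Theta'\mapsto\Theta'(I+Y_\infty\Theta')^{-1}$. We have $\mathcal Q(\Theta^0)=(1+12\sqrt3\,\Theta^0_{2e,f})K^2=0$.

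The four cubic forms $F_o(\xi)(o\times\xi)$ are non-zero multiples of $K\xi_2$, $K\xi_1$, $J\xi_2$, $J\xi_1$, so they span all cubic forms. The two forms $p\times\xi$ span all linear forms. Hence $\mathcal Q$ is a surjective affine function of $\Theta'$. It follows that $\mathcal Q$ has a continuous right inverse $t\mapsto\Theta(t)$ on a small ball $\mathcal B$, with $\Theta(0)=\Theta^0$. ∎

## 6. Eddy viscosity of planar flows

### 6.1. Main results

Let $\Psi$ be $r$-stable with symbol $Q$ at viscosity 1. Then $\nu\Psi$ is $r$-stable with symbol $\nu Q$ at viscosity $\nu$. So it suffices to prove both theorems for $\nu=1$.

**Theorem 6.1.** *Let $\nu>0$ and $r>0$. Every real quartic form $Q$ on $\mathbb R^2$ is the eddy viscosity symbol of an $r$-stable flow.*

*Proof.* Let $\varrho$ be the radius of the ball $\mathcal B$ in Proposition 5.1. Choose $N$ so large that the family of that proposition is stable and
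$$\|N^{-1}Q_N(t)-t\|\le\varrho/4\quad(t\in\mathcal B),\qquad\|Q\|\le N\varrho/2 .$$
By (3.2) and Lemma 3.1, this family is approximated by families with $M=|k|^4$. Fix one of them with a small error and apply Proposition 2.2. We obtain a family of $r$-stable flows whose symbols $\widehat Q(t)$ are continuous in $t$ and satisfy $\|N^{-1}\widehat Q(t)-t\|\le\varrho/2$.

The continuous map $t\mapsto t-N^{-1}\widehat Q(t)+N^{-1}Q$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, and at that point $\widehat Q(t)=Q$. ∎

**Theorem 6.2.** *Let $\nu>0$. For every $\nu_E\in\mathbb R$ there is a cell-stable hexagonal flow with symbol $\nu_E|\xi|^4$. For this flow, $\sigma(\xi)=-\nu_E|\xi|^2+O(|\xi|^4)$.*

*Proof.* Take $r=1$, and let $\varkappa$ be as in (3.1). Choose an integer $m$ such that $\frac5{79}\varkappa^m>|\nu_E|+1$. Let $a^\lambda$ be the field (4.1). By Lemma 4.1, the hexagonal family $(\varkappa^m|k|^4,\varkappa^ma^\lambda)$, $\lambda\in[0,4/3]$, is stable. Its symbols are $\varkappa^m\eta(\lambda)|\xi|^4$.

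For $\tau\equiv1$, the medium $(\varkappa^s|k|^4,\varkappa^sh)$ has symbol $\varkappa^{s+1}|\xi|^4$. Apply Lemma 3.1 successively for $s=m-1,\dots,0$, and then Proposition 2.2. At each stage fix an approximation with a small error. All these operations preserve the hexagonal symmetry.

We obtain cell-stable hexagonal flows with symbols $\widehat\eta(\lambda)|\xi|^4$, where $\widehat\eta$ is continuous and $|\widehat\eta-\varkappa^m\eta|<1$. By Proposition 4.2, $\widehat\eta(4/3)<\nu_E<\widehat\eta(0)$. The intermediate value theorem completes the proof. ∎

### 6.2. Concluding remarks

1. Theorem 6.1 has a nonlinear consequence. By the linearization principle [8], [17], a smooth steady flow on a torus is asymptotically stable under perturbations with zero mean velocity if all eigenvalues have negative real parts. It is unstable if some eigenvalue has a positive real part. Let $\Gamma^*=\{x:q\cdot x\in2\pi\mathbb Z\text{ for all }q\in\Gamma\}$. The quasimomenta admitted by the torus $\mathbb R^2/m\Gamma^*$ form the lattice $m^{-1}\Gamma$. Given an integer $m_0\ge1$, take $r=1/m_0$ and $Q=-|\xi|^4$. The resulting flow is asymptotically stable on these tori for all $m\le m_0$, and unstable for all sufficiently large $m$.

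2. In Theorem 6.2 isotropy follows from symmetry. So a negative isotropic eddy viscosity persists under small changes of $\nu$, and under small symmetric changes of finitely many Fourier coefficients of the flow.

3. Theorem 6.2 asserts stability on the period cell only. In Theorem 6.1, the quasimomenta with $0<|\xi|<r$ are described only through the asymptotics (0.2). We do not claim that the longest waves are the first to lose stability as $\nu$ decreases.
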